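\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[skip=6pt]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tB}{\widetilde B}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}

\title{Finite Time Hyperbolic Coordinates\\ via a Three-Matrix Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{hyperbolic coordinates} of a surface map are the directions most contracted and most expanded by the derivative of an iterate. Luzzatto, Veconi and War stated two theorems about them along quasi-hyperbolic orbits: they converge exponentially fast, and their derivative with respect to the base point is uniformly bounded. We give a short argument for both estimates, based on one scalar quantity and an elementary inequality for three $2\times2$ matrices. We obtain the convergence theorem as stated. The derivative theorem is false as stated, because a chain-rule factor is missing from its proof, and we give explicit counterexamples. We prove it under the second-derivative bound that the original proof actually uses. We also prove it under the original hypotheses together with one further inequality between the constants, whose threshold cannot be raised.
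\end{abstract}

\section{Introduction}

\subsection{Physical Measures and Hyperbolicity}
A \emph{physical measure} describes the long-term statistics of a set of orbits of positive volume. Constructions of such measures usually start from some form of \emph{hyperbolicity}, expressed through an invariant splitting of the tangent bundle. A splitting depends on entire orbits. This makes it difficult to use in inductive arguments, where only finitely many iterates are under control at each stage.

\subsection{Most Contracted Directions}
Benedicks and Carleson \cite{BC} met this difficulty in their study of the H\'enon family, which led to the construction of physical measures in \cite{BY}. In place of the stable direction they used the direction \emph{most contracted} by the derivative of a finite iterate. One then needs to know how this direction changes with the number of iterates and with the base point. For maps with very small determinant, such estimates are found in \cite{BC,MV} and \cite[Section 2.1]{WY}.

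Holland and Luzzatto \cite{HL} did not assume a small determinant. They differentiated the angle between consecutive most contracted directions, under summability hypotheses that involve the derivative along final segments of the orbit. Luzzatto, Veconi and War \cite{LVW} then introduced \emph{quasi-hyperbolicity}, a pointwise condition which allows unbounded derivatives and asks only for bounds on single steps and initial segments. Their main results are a convergence theorem \cite[Theorem 2.4]{LVW} and a uniform bound on the derivative \cite[Theorem 2.5]{LVW}.

\subsection{Goals of this paper}
Our aim is a short, self-contained proof of these results. We show that every term to be estimated is controlled by the \emph{tail ratio}, which is the norm of the derivative along a final segment of the orbit divided by its norm along the whole orbit. A telescoping sum bounds this ratio. The two types of quasi-hyperbolicity are separated in just one lemma.

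The convergence theorem is proved in full. The derivative theorem cannot be, since \emph{it is false as stated}. For example, the origin satisfies all its hypotheses for the map
\[
\Phi(x,y)=(4x\exp y,\ 2y),
\]
yet the derivative of the most contracted direction of $\Phi^k$ there has norm at least $2^k-1$. We therefore prove a bound valid at every quasi-hyperbolic point, which gives the inequality claimed in \cite{LVW} in two situations. The first is when the second-derivative hypothesis is imposed in the form in which it is used in that paper. The second is when the hypotheses are left as printed and one inequality between the constants is added.

Several ingredients are not new. Summing the angles between consecutive singular directions is classical; see \cite{Rag,BC,HL,LVW}. The idea of differentiating the coordinates directly at the final time and expanding by the product rule is taken from \cite[Section 5]{LVW}. For matrices in $\mathrm{SL}_2(\mathbb R)$, our three-matrix inequality is the strong hyperbolicity of the hyperbolic plane, due to Nica and \v Spakula \cite[Proposition 5.2]{NS}. Comparing norms of overlapping products is in the spirit of the Avalanche Principle \cite{GS,OR}. Our contributions are the reduction to the tail ratio, its telescoping estimate, and the correction of the statement. None of the cited results is needed in the proofs.

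\section{Definitions and Statements of Results}

We recall the definitions of \cite{LVW} in Sections \ref{sec:coords} and \ref{sec:qh}, and state the results in Section \ref{sec:results}.

\subsection{Hyperbolic Coordinates}\label{sec:coords}
Let $M$ be a Riemannian surface and $\Phi:M\to M$ a map. Fix $\xi_0\in M$ and $k\ge1$, and put $\xi_i=\Phi^i(\xi_0)$. Suppose that $\Phi$ is a $C^2$ local diffeomorphism near each of $\xi_0,\dots,\xi_{k-1}$. Derivatives are covariant, so $D^2\Phi$ is the symmetric bilinear map given by the second partial derivatives in normal coordinates. We write
\[
L_i=D\Phi_{\xi_i},\qquad A_i=D\Phi^i_{\xi_0},\qquad s_i=\|A_i\|,\qquad d_i=|\det A_i|.
\]
The \emph{co-eccentricity} of a linear map between planes is the ratio of its smaller singular value to its larger one. For $A_i$ and $L_i$ it is, respectively,
\[
C_i=\frac{d_i}{s_i^2}\quand C_{\xi_i,1}=\frac{\|L_i^{-1}\|^{-1}}{\|L_i\|}.
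\]

\begin{definition}
If $C_i<1$, the \emph{hyperbolic coordinates} of order $i$ at $\xi_0$ are the unit vectors $e^{(i)}$ and $f^{(i)}$ that are, respectively, most contracted and most expanded by $A_i$.
\end{definition}

By the singular value decomposition,
\begin{equation}\label{eq:svd}
e^{(i)}\perp f^{(i)},\qquad A_ie^{(i)}\perp A_if^{(i)},\qquad \|A_if^{(i)}\|=s_i,\qquad \|A_ie^{(i)}\|=C_is_i=d_i/s_i .
\end{equation}
These vectors are determined up to sign. We choose the signs so that $\langle e^{(i)},e^{(i+1)}\rangle\ge0$ and all the frames $(e^{(i)},f^{(i)})$ have the same orientation. Each estimate below for $e^{(i)}$ then holds for $f^{(i)}$ too. As eigenvectors of $A_i^*A_i$ with simple eigenvalues, both extend to $C^1$ vector fields near $\xi_0$.

\subsection{Quasi-hyperbolicity}\label{sec:qh}

\begin{definition}[{\cite[Definition 2.3]{LVW}}]\label{def:qh}
Let $\Gamma,\tG,\lambda,b,c,\tilde c,B,\tB,C,D$ be positive constants with $B,D,\tG\ge1\ge\tB,C$, with $\Gamma>\max\{\lambda,1\}$, and with $b<\Gamma^2\tG$. The point $\xi_0$ is \emph{quasi-hyperbolic up to time $k$} if
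\begin{align}
&C\lambda^i<s_i<D\Gamma^i\quand C_i\le Bc^i<1 &&(1\le i\le k),\label{eq:qh1}\\
&\|L_i\|,\ \|D^2\Phi_{\xi_i}\|<D\Gamma\tG^i\quand |\det L_i|\le b &&(0\le i<k),\label{eq:qh2}
\end{align}
and at least one of the following conditions, which give its \emph{type}, holds:
\begin{gather}
b<\lambda^2/\tG,\qquad c<\lambda^3/(\Gamma\tG)^3<1;\tag{I}\\
C_{\xi_i,1}\ge\tB\tilde c^{\,i}\ \ (0\le i<k),\qquad b<\lambda^2\tilde c,\qquad c<\lambda^2\tilde c^{\,2}/(\Gamma^2\tG)<\tilde c\le1.\tag{II}
\end{gather}
\end{definition}

\begin{remark}
The absolute value in \eqref{eq:qh2} is not printed in \cite{LVW}, but is used in the proofs there. As in that paper, the \emph{non-singular} setting is treated as type (II) with $\tG=\tilde c=1$.
\end{remark}

\subsubsection{Auxiliary Constants}
Three constants record the type. For a point of both types, either row may be used.
\[
\begin{array}{llll}
\text{Type (I):}\quad&\gamma=\Gamma\tG/\lambda,\quad&\beta=\tG/\lambda^2,\quad&G=BD^2\Gamma/(C\lambda);\\[4pt]
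\text{Type (II):}\quad&\gamma=1/\tilde c,\quad&\beta=1/(\lambda^2\tilde c),\quad&G=B/\tB.
\end{array}
\]
Let $q=\Gamma^2\tG\beta\gamma c$. The upper bounds on $b$ and $c$ in (I) and (II) say exactly that $b\beta<1$ and $q<1$. Thus in both cases
\begin{equation}\label{eq:facts}
\gamma\ge1,\qquad \beta\ge\lambda^{-2},\qquad G\ge B,\qquad b\beta<1,\qquad \gamma c\le q<1,
\end{equation}
and we may define the positive constants
\[
Q=\frac{\sqrt2\,G}{1-\gamma c},\qquad R=\frac{DG}{C^2(1-b\beta)},\qquad K_1=\frac{R\Gamma\beta}{1-B^2c^2}.
\]

\subsection{Statement of Results}\label{sec:results}

\subsubsection{Convergence of hyperbolic coordinates}

\begin{theorem}\label{thm:conv}
If $\xi_0$ is quasi-hyperbolic up to time $k$, then for $1\le i\le k$,
\[
\|e^{(k)}-e^{(i)}\|\le Q(\gamma c)^i .
\]
\end{theorem}

\begin{remark}
The rate $\gamma c$ is $\Gamma\tG c/\lambda$ for type (I), $c/\tilde c$ for type (II), and $c$ in the non-singular setting. So this is \cite[Theorem 2.4]{LVW}. The constant $Q$ is smaller than the corresponding constant $Q_1$ or $\widetilde Q_1$ given there.
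\end{remark}

\subsubsection{Derivative of hyperbolic coordinates}
The statement of \cite[Theorem 2.5]{LVW} is that quasi-hyperbolicity up to time $k$ implies
\begin{equation}\label{eq:star}
\begin{aligned}
\|D_{\xi_0}e^{(k)}\|&\le K_1\|D^2\Phi_{\xi_0}(e^{(1)},\cdot)\|+K_2c\\
&\le\sqrt2\,K_1\max_{\varsigma=x,y}\|(\partial_\varsigma D\Phi_{\xi_0})e^{(1)}\|+K_2c
\end{aligned}
\end{equation}
for some $K_1,K_2$ which are independent of $k$ and decrease to positive limits as $c\to0$. Here $(x,y)$ are normal coordinates at $\xi_0$, and we have written out the maximum over $\varsigma$, as in \cite[Proposition 4.1]{LVW}.

Moving $\xi_0$ with velocity $v$ moves $\xi_i$ with velocity $A_iv$. The derivative of $L_i$ with respect to the \emph{initial} point is therefore $D^2\Phi_{\xi_i}(A_iv,\cdot)$. We measure it by constants $N,\sigma>0$ such that
\begin{equation}\label{eq:N}
\|D^2\Phi_{\xi_i}(A_iv,\cdot)\|\le N(\sigma\tG)^i\qquad\text{for all unit vectors $v$ and all }0\le i<k .
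\end{equation}
By \eqref{eq:qh1} and \eqref{eq:qh2}, this \emph{always} holds with $\sigma=\Gamma$ and $N=D^2\Gamma$.

\begin{theorem}\label{thm:der}
If $\xi_0$ is quasi-hyperbolic up to time $k$ and $N,\sigma$ satisfy \eqref{eq:N}, then
\begin{equation}\label{eq:der}
\|D_{\xi_0}e^{(k)}\|\le K_1\|D^2\Phi_{\xi_0}(e^{(1)},\cdot)\|+2DNQK_1\Big(\gamma c+\sum_{i=1}^{k-1}(\sigma q)^i\Big).
\end{equation}
If $\sigma q<1$, then both inequalities in \eqref{eq:star} hold with
\[
K_2=2DNQK_1\gamma\Big(1+\frac{\sigma\Gamma^2\tG\beta}{1-\sigma q}\Big).
\]
With the other constants fixed, $K_1$ and $K_2$ decrease to positive limits as $c\to0$.
\end{theorem}

Taking $\sigma=1$ and $\sigma=\Gamma$ gives the following.

\begin{corollary}\label{cor}
The conclusion of \cite[Theorem 2.5]{LVW} holds for a quasi-hyperbolic point of either type in each of these cases.
\begin{itemize}
\item[(a)] The bound $D\Gamma\tG^i$ in \eqref{eq:qh2}, or a fixed multiple of it, also holds for the derivative of $L_i$ with respect to $\xi_0$. No further condition on the constants is needed.
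\item[(b)] $\Gamma q<1$. No further condition on the map is needed.
\end{itemize}
\end{corollary}

\begin{remark}
Case (a) is what the argument in \cite{LVW} uses. In Lemma 5.4 of that paper, $\partial_\varsigma(D\Phi_{\xi_i})$ is a derivative with respect to $\xi_0$. In Lemmas 6.4, 6.6 and 6.7 it is bounded by $\|D^2\Phi_{\xi_i}\|$, which omits the factor $A_i$.
\end{remark}

\begin{remark}
Case (b) holds for all small $c$ when the other constants are fixed, and does not require a small determinant. In the non-singular setting it reads $c<\lambda^2/\Gamma^3$. If $\lambda$ and $\Gamma$ are both close to the growth rate of $s_i$, this asks that $\Gamma c$, which bounds the growth rate of $\|A_ie^{(i)}\|$, be less than about $1$. It is thus a bunching condition of the kind familiar from \cite{HPS}.
\end{remark}

\subsubsection{Failure of the uniform bound}
Our last result shows that the condition $\Gamma q<1$ can be neither dropped nor relaxed to $\Gamma q<1+\varepsilon$.

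\begin{theorem}\label{thm:ex}
For every $\varepsilon>0$ there are a smooth surface diffeomorphism and a point $\xi_0$, quasi-hyperbolic up to every time $k$ with one set of constants satisfying $\Gamma q<1+\varepsilon$, such that $\|D_{\xi_0}e^{(k)}\|\to\infty$. There is such an example which is non-singular and of both types. There is also one of type (II) with $L_i=\operatorname{diag}(2,1/2)$ for all $i$.
\end{theorem}

\subsection{Overview of the Proof}
In Section \ref{sec:conv} we introduce the tail ratio, show that it controls the iterates of both coordinate vectors, and prove Theorem \ref{thm:conv}. In Section \ref{sec:apriori} we bound the tail ratio, and bound the derivative in terms of it, without hyperbolicity assumptions. Theorem \ref{thm:der} follows in Section \ref{sec:slow} by summing geometric series. Section \ref{sec:ex} contains the examples.

\section{Convergence of Hyperbolic Coordinates}\label{sec:conv}

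\subsection{\emph{A priori} bounds}
Here and in Section \ref{sec:apriori} we assume only that $C_1,\dots,C_k<1$. Choosing an orthonormal basis at each $\xi_i$, we regard all derivatives as matrices. For $0\le i\le j\le k$ define the \emph{tail} and the \emph{tail ratio}
\[
P_{i,j}=A_jA_i^{-1}=L_{j-1}\cdots L_i\quand\rho_{i,j}=\frac{\|P_{i,j}\|}{s_j}.
\]
We also set
\[
h_j=\frac{\|L_j\|}{s_js_{j+1}}\quad(j<k)\quand h_k=\frac1{s_k^2},
\]
so that $\rho_{j,j+1}=s_jh_j$ for $j<k$, and $\rho_{k,k}=s_kh_k$.

\begin{lemma}\label{lem:pull}
For $1\le i\le j\le k$, both $\|A_ie^{(j)}\|$ and $C_j\|A_if^{(j)}\|$ are at most $d_i\rho_{i,j}$.
\end{lemma}

\begin{proof}
Let $w$ be $e^{(j)}$ or $C_jf^{(j)}$. In either case $\|A_jw\|=d_j/s_j$ by \eqref{eq:svd}. An invertible $2\times2$ matrix $P$ satisfies $\|P^{-1}\|=\|P\|/|\det P|$, so
\[
\|A_iw\|=\|P_{i,j}^{-1}A_jw\|\le\frac{d_i}{d_j}\|P_{i,j}\|\,\frac{d_j}{s_j}=d_i\rho_{i,j}.\qedhere
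\]
\end{proof}

\begin{lemma}\label{lem:angle}
For $1\le j<k$ we have $\|e^{(j+1)}-e^{(j)}\|\le\sqrt2\,d_jh_j$.
\end{lemma}

\begin{proof}
Let $\theta\in[0,\pi/2]$ be the angle between the two vectors. The component of $e^{(j+1)}$ along $f^{(j)}$ has length $\sin\theta$. By \eqref{eq:svd} and Lemma \ref{lem:pull},
\[
s_j\sin\theta\le\|A_je^{(j+1)}\|\le d_j\rho_{j,j+1}=s_jd_jh_j .
\]
Finally, $\|e^{(j+1)}-e^{(j)}\|=2\sin(\theta/2)\le\sqrt2\sin\theta$.
\end{proof}

\subsection{Convergence with hyperbolicity assumptions}
The next lemma is the only step of the proofs that distinguishes the two types.

\begin{lemma}\label{lem:types}
If $\xi_0$ is quasi-hyperbolic up to time $k$, then for $1\le j\le k$,
\[
h_j\le GC^{-2}\beta^j\quand d_jh_j\le G(\gamma c)^j .
\]
\end{lemma}

\begin{proof}
For $j=k$ we have $h_k\le C^{-2}\lambda^{-2k}$ and $d_kh_k=C_k\le Bc^k$, and \eqref{eq:facts} gives the claim. Let $j<k$. For type (I), \eqref{eq:qh1} and \eqref{eq:qh2} give
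\[
h_j\le\frac{D\Gamma\tG^j}{C^2\lambda^{2j+1}}\le\frac{G\beta^j}{C^2}
\quand
d_jh_j=\frac{C_js_j\|L_j\|}{s_{j+1}}\le\frac{Bc^j\cdot D\Gamma^j\cdot D\Gamma\tG^j}{C\lambda^{j+1}}=G(\gamma c)^j .
\]
For type (II), we have $s_{j+1}\ge\|L_j^{-1}\|^{-1}s_j\ge\tB\tilde c^{\,j}\|L_j\|s_j$. Hence
\[
h_j\le\frac1{\tB\tilde c^{\,j}s_j^2}\le\frac{G\beta^j}{C^2}
\quand
d_jh_j\le\frac{C_j}{\tB\tilde c^{\,j}}\le G(\gamma c)^j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Lemmas \ref{lem:angle} and \ref{lem:types},
\[
\|e^{(k)}-e^{(i)}\|\le\sqrt2\sum_{j=i}^{k-1}d_jh_j\le\sqrt2\,G\sum_{j\ge i}(\gamma c)^j=Q(\gamma c)^i .\qedhere
\]
\end{proof}

\section{Slow Variation: A Priori Bounds}\label{sec:apriori}

\subsection{The tail ratio}

\begin{proposition}\label{prop:tail}
For $1\le i\le k$,
\[
\rho_{i,k}\le s_i\sum_{j=i}^{k}\frac{d_j}{d_i}\,h_j .
\]
\end{proposition}

We deduce this from the following three-matrix inequality.

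\begin{lemma}\label{lem:three}
Any real $2\times2$ matrices $X,Y,Z$ satisfy
\[
\|XY\|\,\|YZ\|\le\|Y\|\,\|XYZ\|+|\det Y|\,\|X\|\,\|Z\| .
\]
\end{lemma}

\begin{proof}
Choose unit row vectors $u,u'$ and unit column vectors $w,w'$ with $uXYw=\|XY\|$ and $u'YZw'=\|YZ\|$. Let $U$ have rows $uX$ and $u'$, and let $W$ have columns $w$ and $Zw'$. Then $|\det U|\le\|X\|$ and $|\det W|\le\|Z\|$. Computing the determinant of $UYW$ from its entries gives
\[
\det U\,\det Y\,\det W=\|XY\|\,\|YZ\|-(uXYZw')(u'Yw).
\]
The last product has absolute value at most $\|XYZ\|\,\|Y\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
For $i=k$ there is equality. Let $i<k$, and recall that $\rho_{i,i+1}=s_ih_i$. For $i<j<k$, apply Lemma \ref{lem:three} with $X=L_j$, $Y=P_{i,j}$ and $Z=A_i$:
\[
\|P_{i,j+1}\|\,s_j\le\|P_{i,j}\|\,s_{j+1}+\frac{d_j}{d_i}\|L_j\|\,s_i .
\]
Dividing by $s_js_{j+1}$ gives $\rho_{i,j+1}-\rho_{i,j}\le s_i(d_j/d_i)h_j$. Now sum over $j$.
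\end{proof}

\subsection{The derivative}
Write $e=e^{(k)}$, $f=f^{(k)}$ and $A=A_k$. Fix a unit vector $v\in T_{\xi_0}M$ and let $\dot L_i=D^2\Phi_{\xi_i}(A_iv,\cdot)$.

\begin{proposition}\label{prop:der}
We have
\begin{equation}\label{eq:apriori}
(1-C_k^2)\,\|(D_{\xi_0}e)v\|\le\sum_{i=0}^{k-1}\rho_{i+1,k}\Big(\|\dot L_iA_ie\|+C_k\|\dot L_iA_if\|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Move the base point along a curve $\eta(t)$ with $\eta(0)=\xi_0$ and $\eta'(0)=v$. Use parallel orthonormal frames along each curve $\Phi^i\circ\eta$, and denote derivatives at $t=0$ by dots. By the chain rule, the derivative of $L_i$ is the matrix $\dot L_i$ defined above. Since $(e,f)$ is orthonormal, $\dot e=\omega f$ and $\dot f=-\omega e$ for some number $\omega$, and $|\omega|=\|(D_{\xi_0}e)v\|$. Differentiating $\langle Ae,Af\rangle=0$ and using \eqref{eq:svd}, we get
\begin{equation}\label{eq:omega}
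(1-C_k^2)\,s_k^2\,\omega=-\langle\dot Ae,Af\rangle-\langle Ae,\dot Af\rangle .
\end{equation}
Hence $(1-C_k^2)|\omega|\le(\|\dot Ae\|+C_k\|\dot Af\|)/s_k$. Substituting the product rule $\dot A=\sum_{i=0}^{k-1}P_{i+1,k}\dot L_iA_i$ gives \eqref{eq:apriori}.
\end{proof}

\section{Slow Variation for Quasi-Hyperbolic Points}\label{sec:slow}

\begin{proof}[Proof of Theorem \ref{thm:der}]
We have $s_i\le D\Gamma^i$, and $d_j/d_i\le b^{j-i}$ for $i\le j\le k$. So Proposition \ref{prop:tail} and Lemma \ref{lem:types} give, for $1\le i\le k$,
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_{i,k}&\le D\Gamma^i\sum_{j\ge i}b^{j-i}GC^{-2}\beta^j=R(\Gamma\beta)^i,\\
d_i\rho_{i,k}&\le D\Gamma^i\sum_{j\ge i}G(\gamma c)^j\le DQ(\Gamma\gamma c)^i .
\end{aligned}
\end{equation}
By Lemma \ref{lem:pull}, \eqref{eq:N} and \eqref{eq:rho}, the term of index $i\ge1$ in \eqref{eq:apriori} is at most
\[
2\rho_{i+1,k}\,\|\dot L_i\|\,d_i\rho_{i,k}\le2R(\Gamma\beta)^{i+1}\cdot N(\sigma\tG)^i\cdot DQ(\Gamma\gamma c)^i=R\Gamma\beta\cdot2DNQ(\sigma q)^i .
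\]
For $i=0$ we use $\|\dot L_0\|\le N$ and $\dot L_0e^{(1)}=D^2\Phi_{\xi_0}(e^{(1)},v)$. Theorem \ref{thm:conv} gives $\|e-e^{(1)}\|\le Q\gamma c$, and \eqref{eq:facts} gives $C_k\le Bc\le Q\gamma c$. The term of index $0$ is therefore at most
\[
\rho_{1,k}\Big(\|\dot L_0e^{(1)}\|+N\|e-e^{(1)}\|+NC_k\Big)\le R\Gamma\beta\Big(\|D^2\Phi_{\xi_0}(e^{(1)},\cdot)\|+2DNQ\gamma c\Big).
\]
Add these bounds, divide by $1-C_k^2\ge1-B^2c^2$, and take the supremum over $v$. This proves \eqref{eq:der}.

If $\sigma q<1$, the sum in \eqref{eq:der} is at most $\sigma q/(1-\sigma q)$. Since $q=\Gamma^2\tG\beta\gamma c$, this gives the first inequality in \eqref{eq:star} with the stated $K_2$. For the second, a unit vector $u=u_1\partial_x+u_2\partial_y$ satisfies $|u_1|+|u_2|\le\sqrt2$ and
\[
D^2\Phi_{\xi_0}(e^{(1)},u)=u_1(\partial_xD\Phi_{\xi_0})e^{(1)}+u_2(\partial_yD\Phi_{\xi_0})e^{(1)} .
\]
Finally, $\gamma,\beta,G,R$ do not depend on $c$. As $c\to0$, the constants $q,Q,K_1$ decrease to $0$, $\sqrt2\,G$ and $R\Gamma\beta$ respectively. Hence $K_2$ also decreases to a positive limit.
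\end{proof}

\section{Fast Variation: Examples}\label{sec:ex}

All our examples use the Euclidean metric and have the form
\[
\Phi(x,y)=\big(\mu x\exp\psi(y),\ \nu y\big),\qquad 0<\nu<\mu .
\]
We take $\xi_0=(0,y_0)$, and require that $\psi$ vanish at every $y_i=\nu^iy_0$. Then
\[
L_i=\operatorname{diag}(\mu,\nu),\qquad D^2\Phi_{\xi_i}(u,w)=\big(\mu\psi'(y_i)(u_1w_2+u_2w_1),\,0\big).
\]
Thus $s_i=\mu^i$, $C_i=(\nu/\mu)^i$ and $\|D^2\Phi_{\xi_i}\|=\mu|\psi'(y_i)|$. Up to sign, $e^{(k)}=(0,1)$ and $f^{(k)}=(1,0)$.

\begin{lemma}\label{lem:ex}
Let $\psi_k(y)=\sum_{i=0}^{k-1}\psi(\nu^iy)$. Then $\|D_{\xi_0}e^{(k)}\|\ge|\psi_k'(y_0)|$.
\end{lemma}

\begin{proof}
We have $\Phi^k(x,y)=(\mu^kx\exp\psi_k(y),\ \nu^ky)$ and $\psi_k(y_0)=0$, so
\[
D\Phi^k_{(x,y_0)}=\begin{pmatrix}\mu^k&\mu^k\psi_k'(y_0)\,x\\0&\nu^k\end{pmatrix}.
\]
For $v=(1,0)$, the identity \eqref{eq:omega} gives $(1-C_k^2)|\omega|=|\psi_k'(y_0)|$.
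\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For the first example take $M=\mathbb R^2$, $\mu=4$, $1\le\nu\le2$, $\psi(y)=y$ and $y_0=0$. Choose
\[
\lambda=4,\quad4<\Gamma\le5,\quad\tG=\tilde c=D=1,\quad b=4\nu,\quad c=\tfrac\nu4,\quad B=\tfrac32,\quad\tB=\tfrac14,\quad C=\tfrac12 .
\]
Conditions \eqref{eq:qh1} and \eqref{eq:qh2} hold for all $i$, because $s_i=4^i$, $C_i=c^i$, $Bc\le3/4$ and $\|L_i\|=\|D^2\Phi_{\xi_i}\|=4$. Both (I) and (II) hold, because $C_{\xi_i,1}\ge1/4$, $b\le8<\lambda^2$ and
\[
c\le\tfrac12<\big(\tfrac45\big)^3\le(\lambda/\Gamma)^3<(\lambda/\Gamma)^2<1 .
\]
By Lemma \ref{lem:ex},
\[
\|D_{\xi_0}e^{(k)}\|\ge1+\nu+\dots+\nu^{k-1}\longrightarrow\infty .
\]
Here $\Gamma q$ equals $\nu(\Gamma/4)^4$ for type (I) and $\nu(\Gamma/4)^3$ for type (II). Taking $\nu=1$ and $\Gamma$ close to $4$ gives $\Gamma q<1+\varepsilon$.

For the second example take $M=\{y>0\}$, $\mu=2$, $\nu=1/2$, $\psi(y)=\sin(2\pi\log_2y)$ and $y_0=1$. Then $\psi(y_i)=0$ and $\psi'(y_i)=2^i\kappa$, where $\kappa=2\pi/\ln2<10$. Choose
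\[
\lambda=\tG=2,\quad2<\Gamma\le\tfrac52,\quad b=\tilde c=B=1,\quad c=\tB=\tfrac14,\quad C=\tfrac12,\quad D=10 .
\]
Conditions \eqref{eq:qh1} and \eqref{eq:qh2} hold, because $s_i=2^i$, $C_i=c^i$, $\|L_i\|=2$ and $\|D^2\Phi_{\xi_i}\|=2^{i+1}\kappa<D\Gamma2^i$. Condition (II) holds, because $C_{\xi_i,1}=1/4$, $b<4$ and $1/4<2/\Gamma^2<1$. Since $\psi_k=k\psi$, Lemma \ref{lem:ex} gives $\|D_{\xi_0}e^{(k)}\|\ge\kappa k$. Finally, $\Gamma q=(\Gamma/2)^3<1+\varepsilon$ for $\Gamma$ close to $2$.
\end{proof}

\begin{remark}
The first example with $\nu=2$ is the map in the Introduction. For $\nu>1$ the derivative grows at least like $\nu^k$, while $\Gamma q$ can be arbitrarily close to $\nu$. So the exponential rate in \eqref{eq:der} with $\sigma=\Gamma$ cannot be improved in general. We do not claim that $\Gamma q<1$ is necessary for each individual choice of constants.
\end{remark}

\begin{remark}
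Our $K_1$ differs from the value $\sqrt2/(1-B^2c^2)$ proposed in \cite{LVW}, which is too small even for $k=1$. Take $\mu=1/2$, $\psi(y)=y$, $y_0=0$ and $\nu$ small. The origin is of type (I) with $\lambda=C=1/2$, $\Gamma=2$, $\tG=B=D=1$, $b=1/8$ and $c=2\nu$. We have $\|D_{\xi_0}e^{(1)}\|\ge1$ and $\|D^2\Phi_{\xi_0}(e^{(1)},\cdot)\|=1/2$. Letting $\nu\to0$ in \eqref{eq:star} shows that the limit of $K_1$ as $c\to0$ must be at least $2$.
\end{remark}

\end{document}
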